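\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Id}{Id}

\title{Strichartz estimates without loss for Schr\"odinger equations with generic time-dependent coefficients on the two-dimensional torus}
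\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Strichartz estimates can hold without any loss on a compact manifold, where every geodesic is trapped. We consider the Schr\"odinger equation on the two-dimensional torus with a flat metric depending on time. For almost every such metric of class $C^s$, $1\le s<2$, the $L^4$ Strichartz estimate holds on the unit time interval for all $L^2$ data, although it fails for almost every constant metric. As a consequence, the cubic nonlinear Schr\"odinger equation with these coefficients is locally well-posed in the critical space $L^2(\T^2)$, with an analytic solution map.
\end{abstract}

\section{Introduction}
Let $\T^2=(\R/2\pi\Z)^2$. This paper is concerned with the Schr\"odinger equation
\begin{equation}\label{equation}
i\partial_tu=H(t)u,\quad t\in[0,1];\qquad u|_{t=0}=u_0\in L^2(\T^2),
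\end{equation}
where
$$
H(t)=-\frac12\sum_{j,k=1}^2\partial_{x_j}a^{jk}(t)\partial_{x_k}+V(t,x).
$$
We write $\Sym$ for the space of real symmetric $2\times2$ matrices and $a=(a^{jk})$.

\begin{assumption}\label{assumption}
The map $a:[0,1]\to\Sym$ is Lipschitz, $a(t)$ is positive definite for every $t$, and $V\in L^2([0,1]\times\T^2)$.
\end{assumption}

Strichartz estimates \emph{without loss} are the inequalities
\begin{equation}\label{Strichartz}
\norm{u}_{L^p([0,1];L^q)}\le C\norm{u_0}_{L^2},
\end{equation}
where $(p,q)$ is \emph{admissible}. In two dimensions this means
\begin{equation}\label{admissible}
2<p\le\infty,\qquad \frac1p+\frac1q=\frac12.
\end{equation}
The case $p=q=4$ is the basis of the $L^2$ theory of the cubic nonlinear equation.

For variable coefficients on non-compact manifolds, such estimates were proved under the non-trapping condition by Staffilani-Tataru \cite{ST}, Hassell-Tao-Wunsch \cite{HTW}, Bouclet-Tzvetkov \cite{BT} and Tataru \cite{Ta}, among others. The coefficients in \cite{ST,Ta} may depend on time. Mizutani \cite{Mi1,Mi2} included unbounded potentials. Burq-Guillarmou-Hassell \cite{BGH} showed that the non-trapping condition is not necessary, since a thin hyperbolic trapped set causes no loss; see also Huang-Sogge-Tao-Zhang \cite{HSTZ}. Takaoka-Tzvetkov \cite{TT} proved the $L^4$ estimate on $\R\times\T$. In all of these situations almost every geodesic escapes to infinity.

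On a compact manifold no geodesic escapes. Burq-G\'erard-Tzvetkov \cite{BGT} proved estimates with a loss of $1/p$ derivatives there. On flat two-dimensional tori, the loss in $L^4$ at frequency $N$ is smaller than any power of $N$, by Bourgain \cite{Bo} and Bourgain-Demeter \cite{BD}. It does not disappear, however. On the square torus it is at least $(\log N)^{1/4}$ \cite{TT}, and Herr-Kwak \cite{HK} proved the matching upper bound. Kishimoto \cite{Ki} showed that the cubic equation has no smooth solution map in $L^2$ on the square torus and on most irrational tori. For recent work on irrational tori, see \cite{LSW,WX}. Periodic equations whose Laplacian is multiplied by a scalar function of time, possibly a noise, are studied in \cite{CG,FS,St,Me}. Such a factor leaves unchanged the exact resonances which produce the logarithm.

It is natural to ask whether some escape is necessary for \eqref{Strichartz}. We have found no example in the literature of a closed manifold, with a constant or time-dependent metric, on which \eqref{Strichartz} holds for an admissible pair with $p<\infty$. Our purpose is to show that, among time-dependent flat metrics on $\T^2$, such examples exist and are in fact typical.

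We first define the random perturbation. Fix $s\in(1,2)$ and $\varphi\in C_0^\infty((-1,2);\R)$ with $\varphi=1$ on $[0,1]$. Let $\theta_{kj},\theta'_{kj}$ ($k\ge0$, $j\in\Z$) be independent random elements of $\Sym\simeq\R^3$ with a common smooth, compactly supported density. Set
\begin{equation}\label{series}
W(t)=\sum_{k\ge0}\sum_{j\in\Z}2^{-(1+s)k}\varphi(2^kt-j)\big(\theta_{kj}+(2^kt-j)\theta'_{kj}\big),\qquad w=W'.
\end{equation}
The $l$-th derivative of the $k$-th inner sum is $O(2^{(l-1-s)k})$. Hence $w$ always lies in a fixed bounded subset of $C^s=C^{1,s-1}$. We scale the density so that $\norm{w(t)}\le1$ for all $t$ and all values of the coefficients.

\begin{theorem}\label{theorem}
\emph{(i)} Let $1<s<2$ and $\ep>0$, and let $a_0:[0,1]\to\Sym$ be Lipschitz with $a_0\ge2\ep\Id$. Then, with probability one, $a=a_0+\ep w$ has the following property. For every $V\in L^2([0,1]\times\T^2)$ and $u_0\in L^2(\T^2)$, the problem \eqref{equation} has a unique solution in $C([0,1];L^2)\cap L^4([0,1]\times\T^2)$, and
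$$
\norm{u}_{L^p([0,1];L^q(\T^2))}\le C_{a,V}\norm{u_0}_{L^2(\T^2)}
$$
for all $(p,q)$ satisfying \eqref{admissible} with $p\ge4$.

\emph{(ii)} Let $V=0$. For Lebesgue almost every constant positive definite $a$, the estimate \eqref{Strichartz} with $p=q=4$ is false.
\end{theorem}

In particular, the logarithmic loss on the square torus is removed by a perturbation of the coefficients which is arbitrarily small in $C^{1,\alpha}$, for any $\alpha<1$.

The statement can be freed from the particular series \eqref{series}. Following \cite{HSY}, a Borel subset of a Banach space is called \emph{shy} if some compactly supported probability measure vanishes on all of its translates. This notion extends that of a Lebesgue null set.

\begin{corollary}\label{corollary}
Let $1\le s_0<2$ and $V=0$. For all positive definite $a\in C^{s_0}([0,1];\Sym)$ outside a shy set, \eqref{Strichartz} holds for the admissible pairs with $p\ge4$. For these $a$, the problem
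\begin{equation}\label{NLS}
i\partial_tu=H(t)u\pm|u|^2u,\qquad u|_{t=0}=u_0,
\end{equation}
is locally well-posed in $L^2(\T^2)$. More precisely, each $u_0\in L^2$ has a neighborhood on which, for some $T>0$, there is a unique solution in $C([0,T];L^2)\cap L^4([0,T]\times\T^2)$, depending real analytically on the data. If $\norm{u_0}_{L^2}$ is small, one can take $T=1$.
\end{corollary}

\begin{remark}
We do not know whether Theorem \ref{theorem} (i) holds for $s\ge2$ or for $p<4$. The restriction $s<2$ comes from the length $N^{-2/3}$ in Lemma \ref{short}, which corresponds to the classical exponent $2/3$ in the circle problem. We also leave open the existence of a time-independent example and the continuation of large solutions of \eqref{NLS}.
\end{remark}

The proof is organized as follows. In Section \ref{reduction} we reduce the $L^4$ estimate to a uniform bound for the Gram matrix of about $N^2$ oscillating functions of time. This matrix is a sum of contributions of short time intervals, which the coefficients $\theta_{kj}$ conjugate by independent diagonal unitaries. There are two difficulties. Each interval carries only a bounded number of random parameters at its own scale, and at short scales they are very small. Moreover, each contribution has norm of order one, so that the usual matrix concentration inequalities lose a logarithmic factor, which is just what has to be removed.

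Section \ref{section_short} gives a deterministic bound on very short intervals by counting lattice points. In Section \ref{section_medium} we use the randomness at finitely many scales to reach intervals of length $N^{-\kappa}$, for any small $\kappa>0$. The passage to the unit interval has two steps. In Section \ref{section_few} we compare with a model having independent signs, and show that all but $N^{2-1/80}$ eigenvalues are bounded. In Section \ref{section_proof} we show that if large eigenvalues are this rare, then every eigenvalue is bounded by a larger constant. This proves Theorem \ref{theorem} (i) and Corollary \ref{corollary}. Part (ii) is proved in Section \ref{section_constant}.

We use the following notation. For $Q,b\in\Sym$ we set $Q(v,v')=v\cdot Qv'$, $Q[v]=Q(v,v)$ and $Q:b=\tr(Qb)$. For a matrix, $\norm{\cdot}$ is the operator norm and $\norm{\cdot}_{\HS}$ is the Hilbert-Schmidt norm, which on $\Sym$ is written $|\cdot|$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ are deterministic and independent of $N$. They may depend on $a_0$, $\ep$, $s$, $\varphi$, the density and $\kappa$. A quantity is $O(N^{-\infty})$ if it is $O(N^{-m})$ for every $m$.

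\section{Reduction to a matrix estimate}\label{reduction}
Extend $a_0$ continuously to $\R$ by constants and put
$$
\Phi(t)=\frac14\int_0^ta_0(t')dt'+\frac\ep4W(t).
$$
Then $\Phi'=a/4$, and for all values of the random coefficients
\begin{equation}\label{Phi}
C^{-1}\Id\le\Phi'(t)\le C\Id,\qquad |\Phi''(t)|\le C\quad\text{a.e.}
\end{equation}
From now on the factor $\ep/4$ is absorbed in $\theta_{kj}$ and $\theta'_{kj}$. The characteristic function $\Theta(b)=\E e^{i\theta_{kj}:b}$ is a Schwartz function on $\Sym$.

Divide the plane into eight angles of opening $\pi/4$ and fix one of them. For $N=1,2,4,\dots$, let $\Omega=\Omega_N$ be the set of $\eta\in\Z^2$ in this angle with $N\le|\eta|<2N$. Set
$$
b(\eta,\zeta)=\eta\otimes\eta-\zeta\otimes\zeta,\qquad\text{so that}\qquad Q:b(\eta,\zeta)=Q(\eta-\zeta,\eta+\zeta).
$$
Since $|\eta+\zeta|\sim N$ on $\Omega\times\Omega$, we have
\begin{equation}\label{size}
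|b(\eta,\zeta)|\sim N|\eta-\zeta|,\qquad \eta,\zeta\in\Omega.
\end{equation}
For a measurable set $E\subset[0,1]$, define a matrix on $\ell^2(\Omega)$ by
$$
T_E(\eta,\zeta)=\int_Ee^{i\Phi(t):b(\eta,\zeta)}dt,\qquad
\langle c,T_Ec\rangle=\int_E\Big|\sum_{\eta\in\Omega}c_\eta e^{-i\Phi(t)[\eta]}\Big|^2dt.
$$
It is non-negative and additive in $E$, and its diagonal entries are equal to $|E|$. The main estimate of the paper is the following.

\begin{proposition}\label{main}
There exist $C,c>0$ such that $\Prob(\norm{T_{[0,1]}}>C)\lesssim N^{-c}$.
\end{proposition}

Let $U(t)=e^{-2i(\Phi(t)-\Phi(0))[D]}$ be the propagator for $V=0$.

\begin{lemma}\label{reduce}
Proposition \ref{main} implies that, almost surely, there is $C_a<\infty$ with
\begin{equation}\label{L4}
\norm{U(t)u_0}_{L^4([0,1]\times\T^2)}\le C_a\norm{u_0}_{L^2},\qquad u_0\in L^2(\T^2).
\end{equation}
\end{lemma}

\begin{proof}
Since $N$ is dyadic, the Borel-Cantelli lemma shows that almost surely $\sup_N\norm{T_{[0,1]}}<\infty$ for each of the eight angles. Let $\eta\in\Omega_N$ and $\zeta\in\Omega_{N'}$ with $N/N'$ large. Then $\Phi':b(\eta,\zeta)\gtrsim N^2$, and one integration by parts using \eqref{Phi} gives
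$$
\Big|\int_0^1e^{i\Phi(t):b(\eta,\zeta)}dt\Big|\lesssim N^{-2}.
$$
The block formed by these entries has Hilbert-Schmidt norm $O(N'/N)$. Blocks with $N\sim N'$ are controlled by the diagonal ones. The Schur test over the dyadic blocks therefore yields
\begin{equation}\label{sieve}
\int_0^1\Big|\sum_{\eta\in\Z^2}c_\eta e^{-i\Phi(t)[\eta]}\Big|^2dt\le C_a\sum_\eta|c_\eta|^2
\end{equation}
for all finitely supported $c$.

We now square the solution, as in \cite{Bo}. Let $U(t)u_0=\sum_\xi f(\xi)e^{ix\cdot\xi-2i\Phi(t)[\xi]}$ with $f$ finitely supported, and extend $f$ by zero outside $\Z^2$. By the identity $2\Phi[\xi_1]+2\Phi[\xi_2]=\Phi[\xi_1+\xi_2]+\Phi[\xi_1-\xi_2]$ and the Plancherel theorem,
$$
\norm{U(t)u_0}_{L^4(\T^2)}^4=(2\pi)^2\sum_{\xi\in\Z^2}\Big|\sum_{\eta\in\Z^2}f\Big(\frac{\xi+\eta}2\Big)f\Big(\frac{\xi-\eta}2\Big)e^{-i\Phi(t)[\eta]}\Big|^2.
$$
Applying \eqref{sieve} for each $\xi$ gives \eqref{L4} for such data. The general case follows by density.
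\end{proof}

In proving Proposition \ref{main} we may assume that $N$ is large. We collect the tools which will be used.

\medskip\noindent\textbf{Independence.}
Let $\delta=2^{-k}$ and $\nu\in\{0,1\}$. We say that $I=[j\delta,(j+1)\delta]$ has parity $\nu$ if $j\equiv\nu\pmod2$. Let $\F_{k,\nu}$ be the $\sigma$-algebra generated by all coefficients in \eqref{series} other than $\theta_{kj},\theta'_{kj}$ with $j\equiv\nu$. On an interval $I$ of parity $\nu$, the choice of $\varphi$ gives
$$
\Phi(t)=\delta^{1+s}\theta_{kj}+\delta^s(t-j\delta)\theta'_{kj}+\Phi^\flat(t),
$$
where $\Phi^\flat$ is $\F_{k,\nu}$-measurable. Hence
\begin{equation}\label{structure}
\begin{aligned}
T_I(\eta,\zeta)&=e^{i\delta^{1+s}\theta_{kj}:b(\eta,\zeta)}B_I(\eta,\zeta),\\
B_I(\eta,\zeta)&=\int_Ie^{i(\delta^s(t-j\delta)\theta'_{kj}+\Phi^\flat(t)):b(\eta,\zeta)}dt.
\end{aligned}
\end{equation}
Given $\F_{k,\nu}$, the matrices $T_I$ of parity $\nu$ are independent. Moreover, $T_I$ is unitarily equivalent to $B_I$, which does not involve $\theta_{kj}$.

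\medskip\noindent\textbf{Matrix inequalities.}
For $\Gamma\subset\Omega$, let $T^\Gamma$ be the principal submatrix of $T$ indexed by $\Gamma$. If $T\ge0$ and $\Gamma$ is the disjoint union of the sets $\Gamma_l$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{subadditive}
\norm{T^\Gamma}\le\sum_l\norm{T^{\Gamma_l}}.
\end{equation}

Let $X_j\ge0$ be independent $d\times d$ matrices with $\norm{X_j}\le R$, and let $\mu=\norm{\sum\E X_j}$. The matrix Chernoff inequality \cite[Theorem 5.1.1]{Tr} gives, for $t>0$,
\begin{equation}\label{Chernoff}
\E\Big\|\sum X_j\Big\|\le2\mu+R\log d,\qquad
\Prob\Big(\Big\|\sum X_j\Big\|\ge t\Big)\le d\Big(\frac{e\mu}t\Big)^{t/R}.
\end{equation}

Finally, let $Z=\sum r_iA_i$, where $r_i=\pm1$ are independent symmetric signs and the $A_i$ are fixed matrices with at most $d$ rows and columns. Suppose that the $A_i$ are orthogonal in the Hilbert-Schmidt sense, that $\norm{A_i}_{\HS}\le v$, and that $\norm{\sum A_i^*A_i},\norm{\sum A_iA_i^*}\le\sigma^2$. Then, with universal constants,
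\begin{equation}\label{BBH}
\Prob\big(\norm{Z}>C\sigma+Cv(\log d)^{3/2}+t\big)\le Ce^{-ct^2/v^2}.
\end{equation}
Indeed, the bound $\E\norm{Z}\le C\sigma+Cv(\log d)^{3/2}$ for Gaussian coefficients is a theorem of Bandeira-Boedihardjo-van Handel \cite[Corollary 2.2 and Lemma 2.5]{BBH}, and it passes to signs by the Jensen inequality. Since $\norm{Z}$ is a convex, $v$-Lipschitz function of $(r_i)$, Talagrand's concentration inequality \cite{Le} gives \eqref{BBH}.

\section{Very short time intervals}\label{section_short}
In this section we use only \eqref{Phi}. For constant coefficients, estimates of the kind below amount to counting lattice points in thin annuli; see \cite{De} and the discussion in \cite{Qu}. In our case the ellipses move by much more than their thickness during the time interval. We therefore count in sectors so narrow that the motion is invisible.

Fix $0<\gamma\le(2-s)/50$ such that $1/\gamma$ is an integer. For $1\le M\le N$, let $\delta_M$ be the power of $2$ satisfying
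$$
\tfrac12(NM)^{-1/3}N^{-4\gamma}<\delta_M\le(NM)^{-1/3}N^{-4\gamma}.
$$
Then
\begin{equation}\label{delta}
N^{-3/4}\lesssim\delta_M\le N^{-1/3},\qquad
\delta_M^{1+s}\,N\,(MN^{-\gamma})\gtrsim N^{(2-s)/3-13\gamma}\ge N^{\gamma}.
\end{equation}
A \emph{sector of width $M$} is the set of $\eta\in\Omega$ whose argument lies in a given half-open interval of length $M/N$.

\begin{lemma}\label{short}
Let $1\le M\le N$, let $\Gamma$ be a sector of width $M$, and let $I\subset[0,1]$ be an interval of length $\delta=\delta_M$. Then
$$
\norm{T_I^\Gamma}\lesssim M/N+N^{-\gamma}\log N.
$$
\end{lemma}

\begin{proof}
Let $C_1$ be a large constant depending only on \eqref{Phi}. If $M<N^{1/2}$, set $\ell=1/C_1$. If $M\ge N^{1/2}$, set $\ell=M^{2/3}N^{-1/3+\gamma}$; in this case
\begin{equation}\label{ell}
\ell\ge N^\gamma,\qquad N\ell\delta^2\le1,\qquad \delta\ell^2\le1.
\end{equation}
In both cases $\ell\le M$, $\ell\le N^{1/2}$ and $\delta M/\ell\lesssim N^{-\gamma}$. Cut $\Gamma$ into $O(M/\ell)$ pieces $\Sigma$ by rays making successive angles $\ell/N$. Let $\omega_\Sigma$ be the unit vector along the first ray bounding $\Sigma$.

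Let $\eta\ne\zeta$ lie in $\Sigma$, and write $v=\eta-\zeta$ and $b=b(\eta,\zeta)$. The component of $v$ orthogonal to $\omega_\Sigma$ is at most $4\ell$, and $\eta+\zeta=|\eta+\zeta|(\omega_\Sigma+O(\ell/N))$. For $C_1$ large, the ellipticity in \eqref{Phi} gives
\begin{equation}\label{radial}
|\Phi'(t):b|\gtrsim N|v|\quad\text{for all }t,\qquad\text{if }|v|\ge C_1\ell.
\end{equation}
When $M<N^{1/2}$, this applies to every pair in $\Sigma$.

\medskip\noindent\textbf{A bound on each piece.}
Let $3I$ be the interval concentric with $I$ and three times as long. Join distinct $\eta,\zeta\in\Sigma$ by an edge if $|\Phi'(t):b|<1/\delta$ for some $t\in3I$. Let $n_\Sigma$ be the maximal degree of this graph. We claim that
\begin{equation}\label{piece}
\norm{T_I^\Sigma}\lesssim\delta(1+n_\Sigma).
\end{equation}
The set $\Sigma$ can be divided into $1+n_\Sigma$ classes containing no edge. By \eqref{subadditive}, it suffices to bound the submatrix of each class by $C\delta$.

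Within a class, the continuous functions $\Phi'(t)[\eta]$ stay at least $1/\delta$ apart on $3I$. Number the points $\eta_1,\eta_2,\dots$ in increasing order of these functions. For $m\ne n$, put $b=b(\eta_m,\eta_n)$, $\lambda=\Phi':b$ and $\lambda_*=\min_{3I}|\lambda|$. Then $\lambda_*\ge|m-n|/\delta$, while \eqref{size}, \eqref{ell} and \eqref{radial} give
$$
|\lambda'|\lesssim|b|\lesssim\lambda_*+\delta^{-2}.
$$
Choose $\chi\in C_0^\infty(3I)$ with $\chi\ge1_I$ and $\chi^{(l)}=O(\delta^{-l})$. Integration by parts yields
$$
\int\chi e^{i\Phi:b}dt=-\int\Big\{\Big(\frac{\chi'}{\lambda^2}\Big)'+\frac{i\chi\lambda'}{\lambda^2}\Big\}e^{i\Phi:b}dt,
$$
and hence
$$
\Big|\int\chi e^{i\Phi:b}dt\Big|\lesssim\frac1{\delta\lambda_*^2}+\frac{\delta|b|}{\lambda_*^2}\lesssim\frac\delta{|m-n|^2}+\frac{\delta^2}{|m-n|}.
$$
The Gram matrix with weight $\chi$ dominates that with weight $1_I$, and the Schur test bounds it by $C(\delta+\delta^2\log N)\lesssim\delta$. This proves \eqref{piece}.

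\medskip\noindent\textbf{Summation over the pieces.}
Since $1/\delta\lesssim N^{3/4}$, \eqref{radial} shows that every edge satisfies $0<|v|<C_1\ell$. If $M<N^{1/2}$, there are no edges, and the lemma follows from \eqref{subadditive} and \eqref{piece}.

Suppose that $M\ge N^{1/2}$, and let $Q$ be the value of $\Phi'$ at the center of $I$. By \eqref{Phi} and \eqref{ell}, an edge in $\Sigma$ satisfies
\begin{equation}\label{tangent}
0<|v|<C_1\ell,\qquad |Q(v,\omega_\Sigma)|\lesssim\frac1{N\delta}+\ell\delta+\frac{\ell^2}N\lesssim\frac1{N\delta}.
\end{equation}
Thus $n_\Sigma$ is at most the number of $v\in\Z^2$ satisfying \eqref{tangent}. For fixed $v$, this condition confines $\omega_\Sigma$ to two arcs of length $O(1/(N\delta|v|))$. The number of such $\Sigma$ is therefore
$$
\lesssim1+\frac1{\delta\ell|v|}\lesssim\frac1{\delta\ell|v|}.
$$
Let $\omega$ be any one of the vectors $\omega_\Sigma$. Every $v$ which occurs for some $\Sigma$ satisfies $|Q(v,\omega)|\lesssim1+|v|M/N$. For $\rho\ge1$ there are $O(\rho(1+\rho M/N))$ such lattice points with $\rho\le|v|<2\rho$. Summing over dyadic $\rho\lesssim\ell$, we obtain
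$$
\delta\sum_\Sigma n_\Sigma\lesssim\frac1\ell\sum_v\frac1{|v|}\lesssim\frac{\log N}\ell+\frac MN.
$$
Together with \eqref{subadditive}, \eqref{piece}, $\ell\ge N^\gamma$ and $\delta M/\ell\lesssim N^{-\gamma}$, this proves the lemma.
\end{proof}

\section{Time intervals of length $N^{-\kappa}$}\label{section_medium}
For $0<\kappa\le1/20$, let $\tau=\tau(\kappa)$ be the power of $2$ in $[N^{-\kappa},2N^{-\kappa})$. The letter $J$ denotes a dyadic subinterval of $[0,1]$ of length $\tau$.

\begin{proposition}\label{medium}
For each $0<\kappa\le1/20$ there exist $R=R(\kappa)\ge1$ and $c>0$ such that
$$
\Prob\Big(\max_J\norm{T_J}>R\Big)\lesssim N^{-c}.
$$
\end{proposition}

\begin{proof}
The randomness at the time scale $\delta_M$ separates frequencies at distance $MN^{-\gamma}$. We use this repeatedly to pass to narrower sectors.

Put $i_*=1/\gamma$ and $M_i=N^{1-i\gamma}$ for $0\le i\le i_*$. Let $\mathcal G_i$ be a partition of $\Omega$ into consecutive, possibly empty, sectors of width $M_i$, with $\mathcal G_0=\{\Omega\}$. Let $\mathcal G_{i_*+1}$ be the partition into points. Define
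$$
\mathbf T_i=\bigoplus_J\bigoplus_{\Gamma\in\mathcal G_i}T_J^\Gamma,\qquad \beta_i=\E\norm{\mathbf T_i}.
$$
These matrices have size at most $N^3$. We have $\norm{\mathbf T_0}=\max_J\norm{T_J}$ and $\beta_{i_*+1}=\tau$.

Fix $i\le i_*$ and let $\delta=\delta_{M_i}=2^{-k}$. Splitting each $J$ into dyadic intervals $I$ of length $\delta$, we write $\mathbf T_i=\sum_IX_I$. Here $X_I$ has the blocks $T_I^\Gamma$ in the summand $J\supset I$ and vanishes in the others. Lemma \ref{short} gives
$$
0\le X_I\le R_i:=C(M_i/N+N^{-\gamma}\log N).
$$
Let $\mathbf T_i^\nu$ be the sum over the intervals $I$ of parity $\nu$, and set
$$
\mu_i^\nu=\big\|\E[\mathbf T_i^\nu\mid\F_{k,\nu}]\big\|.
$$
We claim that
\begin{equation}\label{mean}
\E\mu_i^\nu\le3\beta_{i+1}+O(N^{-\infty}).
\end{equation}

By \eqref{structure}, the $(\eta,\zeta)$ entry of each $J$-summand of the conditional expectation is bounded by $|\Theta(\delta^{1+s}b(\eta,\zeta))|$. By \eqref{size} and \eqref{delta}, this is $O(N^{-\infty})$ when $|\eta-\zeta|\gtrsim M_iN^{-\gamma}$. Up to an error $O(N^{-\infty})$ in norm, each summand is thus block tridiagonal with respect to $\mathcal G_{i+1}$ if $i<i_*$, and diagonal if $i=i_*$. The summand is non-negative, so the norm of any of its blocks is at most the largest norm of a diagonal block. The diagonal blocks are bounded by $\E[\norm{\mathbf T_{i+1}}\mid\F_{k,\nu}]$. This proves \eqref{mean}.

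Applying the first inequality of \eqref{Chernoff} conditionally on $\F_{k,\nu}$, we obtain
$$
\beta_i\lesssim\beta_{i+1}+R_i\log N.
$$
For $i\ge1$ we have $R_i\lesssim N^{-\gamma}\log N$. Since $i_*$ is fixed, it follows that $\beta_1\lesssim N^{-2c}$, where $2c=\min(\kappa,\gamma/2)$.

Finally take $i=0$, and replace $R_0$ by a constant upper bound $R_0\ge1$. By \eqref{mean} and the Markov inequality, $\mu_0^\nu\le N^{-c}$ outside an event of probability $O(N^{-c})$. Where $\mu_0^\nu\le N^{-c}$, the second inequality of \eqref{Chernoff} gives
$$
\Prob\big(\norm{\mathbf T_0^\nu}\ge4R_0/c\mid\F_{k,\nu}\big)\le N^3(N^{-c})^{4/c}=N^{-1}.
$$
The assertion follows with $R=8R_0/c$.
\end{proof}

\section{The number of large eigenvalues}\label{section_few}
Fix $0<\kappa\le1/20$, $\tau=\tau(\kappa)=2^{-k}$, $R=R(\kappa)$ and a parity $\nu$. List the intervals $J$ of this parity as $J_1,\dots,J_n$, so that $n\le1/\tau$, and put
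\begin{equation}\label{truncation}
T_j=T_{J_j}\,1_{\{\norm{T_{J_j}}\le R\}}.
\end{equation}
Whenever we work with the $T_j$, expectations and probabilities are conditional on $\F_{k,\nu}$. All bounds are uniform in the conditioning. The $T_j$ are then independent, $0\le T_j\le R$, and their diagonal entries are at most $\tau$.

\begin{lemma}\label{moments}
Let $T$ be one of the $T_j$, and let $X$ be its off-diagonal part.

\emph{(i)} $\norm{\E X}=O(N^{-\infty})$.

\emph{(ii)} For any fixed matrix $A$ with zero diagonal, $\E\tr(TATA^*)\lesssim\tau^2\norm{A}_{\HS}^2$.

\emph{(iii)} For any fixed orthogonal projection $P$,
$$
\norm{\E(XPX)}\lesssim\tau^{-11}N^{-1}(\rank P)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $\theta,\theta'$ be the two coefficients attached to the interval $J$ in question. The indicator in \eqref{truncation} does not depend on $\theta$. By \eqref{structure},
$$
T(\eta,\zeta)=e^{i\tau^{1+s}\theta:b(\eta,\zeta)}B(\eta,\zeta),
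$$
where $B$ depends only on $\theta'$ and $|B(\eta,\zeta)|\le\tau$. For $\eta\ne\zeta$ we have $\tau^{1+s}|b(\eta,\zeta)|\gtrsim N^{1/2}$, which proves (i). Dropping the indicator and averaging over $\theta'$, we also find that, for $\eta\ne\zeta$,
\begin{equation}\label{entry}
\E|B(\eta,\zeta)|^2\le\iint_{J\times J}\big|\Theta\big(\tau^s(t-t')b(\eta,\zeta)\big)\big|dtdt'
\lesssim\frac{\tau^{1-s}}{|b(\eta,\zeta)|}\lesssim\frac1{\tau N|\eta-\zeta|}.
\end{equation}

Call two ordered pairs $(\eta,\eta')$ and $(\zeta,\zeta')$, each consisting of distinct points, \emph{close} if $|b(\eta,\eta')-b(\zeta,\zeta')|\le\tau^{-3}$. Since $s<2$, pairs which are not close satisfy
\begin{equation}\label{far}
\Theta\big(\tau^{1+s}(b(\eta,\eta')-b(\zeta,\zeta'))\big)=O(N^{-\infty}).
\end{equation}
Each pair is close to $O(\tau^{-10})$ pairs. Indeed, there are $O(\tau^{-9})$ choices of the integer matrix $b=b(\zeta,\zeta')$. For each choice, the non-zero binary form $b[x]$ factors as $((\zeta-\zeta')\cdot x)((\zeta+\zeta')\cdot x)$. By unique factorization in $\Z[x_1,x_2]$, the factors are determined by their order and by a signed divisor of the content of the form. The content is $O(N^2)$, so the divisor bound leaves $O(N^\kappa)$ possibilities.

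For (ii), write
$$
\tr(TATA^*)=\sum T(\eta,\zeta)A(\zeta,\zeta')T(\zeta',\eta')\overline{A(\eta,\eta')}.
$$
Since $b(\eta,\zeta)+b(\zeta',\eta')=b(\eta,\eta')-b(\zeta,\zeta')$, the average over $\theta$ produces the factor in \eqref{far}. Up to an error $O(N^{-\infty})\norm{A}_{\HS}^2$, only close pairs $(\eta,\eta')$, $(\zeta,\zeta')$ contribute. Equal pairs give at most $\tau^2\norm{A}_{\HS}^2$. If the pairs are close but not equal, then $\eta\ne\zeta$ and $\eta'\ne\zeta'$, by \eqref{size} and $\tau^{-3}\le N^{3/20}$. By \eqref{entry} and the Schur test, these terms give $O(\tau^{-11}N^{-1})\norm{A}_{\HS}^2$. This proves (ii), because $\tau^{-13}\le N$.

For (iii), we may assume $P\ne0$. For a unit vector $c$,
$$
\langle c,XPXc\rangle=\sum_{\eta\ne\zeta,\ \eta'\ne\zeta'}\overline{c_\zeta}\,T(\zeta,\eta)P(\eta,\eta')T(\eta',\zeta')c_{\zeta'}.
$$
After averaging, only close pairs $(\eta,\zeta)$, $(\eta',\zeta')$ contribute, up to $O(N^{-\infty})$. Using $|P(\eta,\eta')|^2\le P(\eta,\eta)P(\eta',\eta')$, the Schur test and \eqref{entry}, we get
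$$
\E\langle c,XPXc\rangle\lesssim\frac{\tau^{-11}}N\sum_\zeta|c_\zeta|^2\sum_{\eta\ne\zeta}\frac{P(\eta,\eta)}{|\eta-\zeta|}+O(N^{-\infty}).
$$
We have $0\le P(\eta,\eta)\le1$ and $\sum_\eta P(\eta,\eta)=\rank P$. Splitting the inner sum at $|\eta-\zeta|=(\rank P)^{1/2}$ shows that it is $O((\rank P)^{1/2})$.
\end{proof}

\begin{proposition}\label{few}
There exist $C_0,c>0$ such that, outside an event of probability $O(N^{-c})$, the matrix $T_{[0,1]}$ has at most $N^{2-1/80}$ eigenvalues greater than $C_0$.
\end{proposition}

\begin{proof}
Take $\kappa=1/20$. Let $D_j$ be diagonal matrices whose entries $r_{j\eta}$ are independent symmetric signs, independent of everything else. Put
$$
S_j=T_j^{1/2},\qquad S_j'=S_jD_j,\qquad T_j'=(S_j')^*S_j'=D_jT_jD_j.
$$

\noindent\textbf{The model with signs.}
We have $\sum T_j'=Z^*Z$, where $Zc=(S_j'c)_{j\le n}$. Thus $Z=\sum r_{j\eta}A_{j\eta}$, where $A_{j\eta}$ sends $c$ to the vector $c_\eta S_je_\eta$ in the $j$-th copy of $\ell^2(\Omega)$. The $A_{j\eta}$ are orthogonal in the Hilbert-Schmidt sense, and
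$$
\norm{A_{j\eta}}_{\HS}^2\le\tau,\qquad \sum A_{j\eta}^*A_{j\eta}\le1,\qquad \sum A_{j\eta}A_{j\eta}^*=\bigoplus_jT_j\le R.
$$
Applying \eqref{BBH} with the $T_j$ held fixed, we find a constant $C'$ such that
\begin{equation}\label{signs}
\Prob\Big(\Big\|\sum T_j'\Big\|>C'\Big)=O(N^{-\infty}).
\end{equation}

Lemma \ref{moments} (ii) also holds for $T_j'$. In the expansion used there, averaging over the signs leaves only the terms with $\{\eta,\eta'\}=\{\zeta,\zeta'\}$, and their sum is at most $2\tau^2\norm{A}_{\HS}^2$.

\medskip\noindent\textbf{Comparison of resolvents.}
We use Lindeberg's method of replacing one summand at a time. Let $y=|\operatorname{Im}z|\in(0,1]$. Fix $j$, drop it from the notation $S_j,S_j',T_j,T_j'$, and set
$$
Y=\sum_{i<j}T_i+\sum_{i>j}T_i',\qquad G=(Y-z)^{-1},\qquad L=1+SGS^*,\qquad K=SG^2S^*.
$$
Define $L'$ and $K'$ in the same way with $S'$. Note that $G$ is independent of $(S,S')$. The resolvent identity gives
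$$
\tr(Y+T-z)^{-1}=\tr G-\tr(L^{-1}K),\qquad L^{-1}=1-S(Y+T-z)^{-1}S^*.
$$
Since $\norm{S}^2\le R$ and $\norm{S}_{\HS}^2\lesssim\tau N^2$, we have
\begin{equation}\label{apriori}
\norm{L^{-1}}\lesssim y^{-1},\qquad \norm{L^{-1}-1}_{\HS}\lesssim\tau^{1/2}Ny^{-1},\qquad \norm{K}_{\HS}\lesssim\tau^{1/2}Ny^{-2}.
\end{equation}
The same identities and bounds hold with primes.

The diagonal parts of $G$ and $G^2$ commute with $D_j$, so they cancel in $L-L'$ and $K-K'$. To the off-diagonal parts we apply Lemma \ref{moments} (ii) and its version for $T'$, using $\norm{SAS^*}_{\HS}^2=\tr(TATA^*)$. This gives
\begin{equation}\label{difference}
\E\norm{L-L'}_{\HS}\lesssim\tau Ny^{-1},\qquad \E\norm{K-K'}_{\HS}\lesssim\tau Ny^{-2}.
\end{equation}
Now write
\begin{align*}
\tr(L^{-1}K-L'^{-1}K')={}&\tr\big(L^{-1}(L'-L)L'^{-1}K\big)\\
&+\tr\big((L'^{-1}-1)(K-K')\big)+\tr\big(G^2(T-T')\big).
\end{align*}
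By \eqref{apriori} and \eqref{difference}, the first two terms have expectation $O(\tau^{3/2}N^2y^{-5})$. The last has expectation $O(N^{-\infty})y^{-2}$ by Lemma \ref{moments} (i). Summing over $j\le1/\tau$, we obtain
\begin{equation}\label{resolvents}
\Big|\E\tr\Big(\sum T_j-z\Big)^{-1}-\E\tr\Big(\sum T_j'-z\Big)^{-1}\Big|\lesssim\tau^{1/2}N^2y^{-5}.
\end{equation}

\noindent\textbf{Counting.}
Choose $f\in C_0^\infty(\R)$ with $0\le f\le1$, $f=1$ on $[0,C']$ and $f=0$ on $[C'+1,\infty)$. Apply the Helffer-Sj\"ostrand formula with an extension $\tilde f$ satisfying $\bar\partial\tilde f=O(y^5)$. Then \eqref{resolvents} and \eqref{signs} yield
$$
\E\tr\Big(1-f\Big(\sum T_j\Big)\Big)\lesssim\tau^{1/2}N^2\lesssim N^{2-1/40}.
$$
By the Markov inequality, $\sum T_j$ has at most $\frac12N^{2-1/80}$ eigenvalues above $C'+1$, outside an event of probability $O(N^{-1/80})$.

By Proposition \ref{medium}, the truncation \eqref{truncation} has no effect outside an event of probability $O(N^{-c})$. Adding the two parities and using the min-max principle proves the assertion with $C_0=2(C'+1)$.
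\end{proof}

\section{Proof of Theorem \ref{theorem} (i)}\label{section_proof}
It remains to control the largest eigenvalue. We add the summands one at a time and follow the trace of an exponential, as in Ahlswede-Winter \cite{AW}. Applied directly, their argument loses a logarithmic factor. We apply it only on the spectral subspace of the large eigenvalues. This subspace is small by Proposition \ref{few}, so the next summand fluctuates very little on it.

\begin{proof}[Proof of Proposition \ref{main}]
Use the notation \eqref{truncation}, now with $\kappa=1/4000$ and the corresponding $\tau$ and $R$. For $0\le m\le n$, set
$$
Y_m=\sum_{j\le m}T_j,\qquad P_m=1_{(C_0,\infty)}(Y_m),\qquad \mathcal A_m=\{\rank P_m\le N^{2-1/80}\}.
$$
Since $Y_m\le Y_{m+1}\le T_{[0,1]}$, the events $\mathcal A_m$ decrease, and $\mathcal A_n$ occurs whenever the conclusion of Proposition \ref{few} holds. Define
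$$
h=\frac{\log N}{1600R},\qquad F_m=\E\big(1_{\mathcal A_m}\tr e^{hY_m}\big).
$$

Fix $T_1,\dots,T_m$ such that $\mathcal A_m$ occurs. Write $P=P_m$, $P^\perp=1-P$ and $T=T_{m+1}$, and let $X$ be the off-diagonal part of $T$. Since $T\ge0$, we have $T\le2PTP+2P^\perp TP^\perp$. Hence
$$
Y_{m+1}\le P(Y_m+2\tau+2X)P+(C_0+2R)P^\perp.
$$
The right side is block diagonal. By the monotonicity of the trace exponential, and the Golden-Thompson inequality on the range of $P$,
\begin{equation}\label{GT}
\tr e^{hY_{m+1}}\le e^{2h\tau}\tr\big(Pe^{hY_m}e^{2hPXP}\big)+CN^2e^{h(C_0+2R)}.
\end{equation}

We have $\norm{X}\le R$ and $e^{2hR}=N^{1/800}$. The inequality $e^x\le1+x+x^2e^{|x|}$ therefore gives
$$
e^{2hPXP}\le1+2hPXP+4h^2N^{1/800}PXPXP.
$$
Take the expectation with respect to $T_{m+1}$ alone. By Lemma \ref{moments} (iii),
$$
\norm{\E(XPX)}\lesssim\tau^{-11}N^{-1/160}\le\tau N^{12/4000-1/160}\le\tau N^{-1/400}.
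$$
Together with Lemma \ref{moments} (i), this shows that $\E e^{2hPXP}\le1+\tau$ for large $N$. Inserting this in \eqref{GT} and using $\mathcal A_{m+1}\subset\mathcal A_m$, we obtain
$$
F_{m+1}\le e^{(2h+1)\tau}F_m+CN^2e^{h(C_0+2R)}.
$$
Since $F_0\lesssim N^2$ and $n\le1/\tau\le N$, it follows that $F_n\lesssim N^3e^{h(C_0+2R+2)}$. The Markov inequality now gives
$$
\Prob\big(\mathcal A_n\cap\{\norm{Y_n}>C_0+2R+2+6400R\}\big)\lesssim N^3e^{-6400Rh}=N^{-1}.
$$

This bound is uniform in the conditioning, so it also holds unconditionally. By Propositions \ref{medium} and \ref{few}, outside an event of probability $O(N^{-c})$ the truncation has no effect and $\mathcal A_n$ occurs. Adding the two parities completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem} \emph{(i)}]
By Lemma \ref{reduce}, the estimate \eqref{L4} holds almost surely. Fix any $a$ for which it holds. By duality and the Christ-Kiselev lemma \cite{CK}, for every $I=[t_0,t_1]\subset[0,1]$,
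\begin{equation}\label{inhomogeneous}
\Big\|\int_{t_0}^tU(t)U(t')^*F(t')dt'\Big\|_{C(I;L^2)\cap L^4(I\times\T^2)}\le C_a\norm{F}_{L^{4/3}(I\times\T^2)}.
\end{equation}
The H\"older inequality gives $\norm{Vu}_{L^{4/3}}\le\norm{V}_{L^2}\norm{u}_{L^4}$ on $I\times\T^2$. Divide $[0,1]$ into finitely many intervals on which $C_a\norm{V}_{L^2}\le1/2$. On each of them, the Duhamel equation has a unique solution by contraction, with norm controlled by the $L^2$ norm at the left endpoint. This proves \eqref{Strichartz} for $(4,4)$ and $(\infty,2)$. The pairs in between follow by the H\"older inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
The best constant in \eqref{L4} is a supremum of continuous functions of $a$, indexed by trigonometric polynomials $u_0$. Thus the set $\mathcal B_m$ of $a\in C^{s_0}$ with $a\ge\Id/m$ for which \eqref{L4} fails is a Borel set.

Choose $s\in(s_0,2)$ and $\ep=1/(3m)$. The law of $\ep w$ has compact support in $C^{s_0}$. Let $a_0\in C^{s_0}$. If $a_0+\ep w\in\mathcal B_m$ for some value of $w$, then $a_0\ge2\ep\Id$, and Theorem \ref{theorem} (i) applies. In every case, $\Prob(a_0+\ep w\in\mathcal B_m)=0$. Hence $\mathcal B_m$ is shy, and so is the countable union $\bigcup_m\mathcal B_m$ \cite{HSY}.

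For $a$ outside this union, we use \eqref{L4}, \eqref{inhomogeneous} and $\norm{u_1\bar u_2u_3}_{L^{4/3}}\le\prod\norm{u_i}_{L^4}$. The Duhamel map of \eqref{NLS} is then a contraction on a small ball of $L^4([0,T]\times\T^2)$, provided that $\norm{U(t)u_0}_{L^4([0,T]\times\T^2)}$ is small. This condition holds on a neighborhood of any given $u_0$ if $T$ is small, and for $T=1$ if $\norm{u_0}_{L^2}$ is small. The map is polynomial in $(u_0,u,\bar u)$, so its fixed point is real analytic in $u_0$. Continuity in $L^2$ follows from \eqref{inhomogeneous}. Uniqueness follows by dividing $[0,T]$ into intervals on which the two solutions are small in $L^4$.
\end{proof}

\section{Proof of Theorem \ref{theorem} (ii)}\label{section_constant}
We transplant the example of \cite{TT} to a sublattice which is almost square. Rational approximation was used for a similar purpose by Kishimoto \cite{Ki}.

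Write $a[\xi]=c|\xi_1+z\xi_2|^2$ with $c>0$ and $\operatorname{Im}z>0$. By the Khintchine theorem for Gaussian integers \cite{Su}, almost every $z$ satisfies
$$
\inf\big\{|\beta|\,|\alpha+\beta z|;\ \alpha,\beta\in\Z[i],\ \beta\ne0\big\}=0.
$$
Fix such a $z$ and a large integer $M$. Choose $\alpha=m+im'$ and $\beta=n+in'\ne0$ with $|\beta||\alpha+\beta z|\le M^{-3}$. Put
$$
v=(m,n),\quad v'=(m',n'),\qquad \lambda=m+nz,\quad \lambda'=m'+n'z.
$$
Then $\lambda+i\lambda'=\alpha+\beta z$ and $|\lambda|+|\lambda'|\lesssim|\beta|$, with constants depending on $a$. Hence
\begin{equation}\label{square}
|a(v,v')|+\big|a[v]-a[v']\big|\lesssim M^{-3}.
\end{equation}
The vectors $v,v'$ are linearly independent. Otherwise we would have $|\lambda+i\lambda'|^2=|\lambda|^2+|\lambda'|^2\gtrsim1$.

Let $\Lambda=\{jv+kv';\ j,k\in\Z,\ |j|,|k|\le M\}$ and $u_0=\sum_{\xi\in\Lambda}e^{ix\cdot\xi}$, so that $\norm{u_0}_{L^2}^4\sim M^4$. Let $u$ be the corresponding solution on $\R\times\T^2$. With $\psi(t)=\max(1-2|t|,0)$,
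$$
\iint\psi(t)|u|^4dxdt=(2\pi)^2\sum_{\substack{\xi_1,\dots,\xi_4\in\Lambda\\ \xi_1+\xi_3=\xi_2+\xi_4}}\widehat\psi\big(a(\xi_2-\xi_1,\xi_4-\xi_1)\big).
$$
Every term is non-negative. By \eqref{square}, each quadruple which forms a rectangle in the coordinates $(j,k)$ contributes at least a positive constant.

For each primitive $e\in\Z^2$ in the first quadrant with $|e|\le M/8$, there are $\gtrsim M^2(M/|e|)^2$ such rectangles with sides parallel to $e$ and $e^\perp$. Primitive vectors have positive density, so the sum is $\gtrsim M^4\log M$. Since the equation is invariant under translations in time and $M$ is arbitrary, \eqref{Strichartz} fails for $p=q=4$. \qed

\end{document}
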